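\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem,parskip,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{Layered graph traversal with few random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much randomness is needed to traverse a layered graph of width $w$. The competitive ratio of this problem is $\Theta(2^w)$ for deterministic algorithms and $\Theta(w^2)$ for randomized ones, but the number of random bits used by the known randomized algorithms is not bounded by any function of $w$. We prove that with $b$ random bits in total, the optimal competitive ratio is $\Theta(2^{w-b}+w^2)$, for all $w$ and $b$. In particular, $w-2\log_2 w\pm O(1)$ bits are necessary and sufficient for the ratio $O(w^2)$, however large the graph is. The same trade-off holds for bits of advice. Our algorithm runs in polynomial time and also applies to chasing sets of at most $w$ points in any metric space.
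\end{abstract}

\section{Introduction}

Layered graph traversal is the online version of the shortest path problem \cite{PY91}. It is equivalent to chasing small sets in a metric space, a problem also known as metrical service systems \cite{CL91,FFK98}, and it underlies the task of combining several online algorithms into one \cite{ACE23}. After three decades of work, its competitive ratio on graphs of width $w$ is known up to constant factors. It is $\Theta(2^w)$ for deterministic algorithms \cite{FFK98,CT26} and $\Theta(w^2)$ for randomized algorithms \cite{BCR22,BCR23}.

These results do not say how much randomness the exponential improvement requires. The $O(w^2)$-competitive algorithm of \cite{BCR22} moves a probability distribution by continuous-time mirror descent, and following that distribution may take new random bits at every layer. Cosson and Massouli\'e \cite{CM24a} pointed out that the modern algorithms for metrical task systems, $k$-server and metrical service systems all assume an infinite supply of random bits, and asked whether this is necessary. They showed that it is not for metrical task systems, and Coester and Cosson \cite{CC26} did the same for $k$-server. The third problem has remained open. To our knowledge, no algorithm was known to achieve a ratio of $o(2^w)$ with a number of random bits depending only on $w$.

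We settle the question by finding the optimal competitive ratio, up to a universal constant, for every number of random bits.

\textit{Layered graph traversal.} The input is a connected undirected graph with nonnegative edge lengths. Its vertices are partitioned into layers $L_0,L_1,\dots,L_T$, each of size at most $w$, and every edge joins two consecutive layers. The layer $L_0$ consists of the source and $L_T$ consists of the target. A searcher who knows $w$ starts at the source. When it first reaches $L_{t-1}$, it learns $L_t$ and the edges between these two layers. It may walk along known edges in either direction, and it pays the distance walked until it reaches the target.

\textit{Randomized algorithms.} An \emph{$m$-barely random} algorithm picks one of $m$ deterministic algorithms uniformly at random, so its cost is the average of their $m$ costs. An algorithm that flips at most $b$ fair coins on every input is $2^b$-barely random. We think of the $m$ deterministic algorithms as a team of $m$ agents, each of which has to traverse the graph.

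\textit{Advised algorithms.} An \emph{$m$-advised} algorithm also consists of $m$ deterministic algorithms, but its cost is the smallest of their $m$ costs. For $m=2^b$, this models $b$ bits of advice from an oracle that sees the whole input.

\textit{Competitive analysis.} An algorithm is $\rho$-competitive if, on every input, its cost is at most $\rho$ times the distance from the source to the target. We allow no additive term.

\paragraph{Main result.} The best competitive ratio of an $m$-barely random algorithm is $\Theta(2^w/m+w^2)$, and so is that of an $m$-advised algorithm (Theorem~\ref{thm:main}). Thus, up to a constant factor overall, each bit halves the ratio until the fully randomized ratio is reached. The main contribution is the upper bound, whose proof is self-contained. The lower bound follows from known results by standard arguments.

\subsection{Previous work}

Papadimitriou and Yannakakis \cite{PY91} introduced layered graph traversal and solved the case of width two. Fiat et al.~\cite{FFK98} showed that the deterministic ratio lies between $2^{w-2}$ and $O(9^w)$. The upper bound was lowered to $O(w^32^w)$ by Ramesh \cite{Ram95}, to $O(w2^w)$ by Burley \cite{Bur96}, and recently to $O(2^w)$ by Coester and Tudose \cite{CT26}. Ramesh also gave a randomized $O(w^{13})$-competitive algorithm. Bubeck, Coester and Rabani \cite{BCR22} obtained the ratio $O(w^2)$ through their \emph{evolving tree game}, which we use too, and then proved a matching lower bound \cite{BCR23}. The upper bounds of \cite{CT26} and \cite{BCR22} are, up to constants, the two endpoints of our trade-off.

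Barely random algorithms go back to Reingold, Westbrook and Sleator \cite{RWS94}. For paging, $O(\log k)$ random bits suffice for the ratio $O(\log k)$ \cite{BKK09,KK11}. For search on a line, the exact ratio is known for each number of bits \cite{Line26}. The two works closest to ours are \cite{CM24a} and \cite{CC26}. At a constant loss in the ratio, the first simulates any algorithm for an $n$-point metrical task system with $\lceil 2\log_2 n\rceil$ bits, and the second simulates any $k$-server algorithm on a hierarchically separated tree with $O(\log k)$ bits. The method of \cite{CM24a} applies to set chasing in a finite metric space, but its number of bits grows with $n$, which is not bounded in terms of $w$.

Several of our ingredients have precedents. Rounding with \emph{hysteresis}, in which an agent moves only after the fractional solution has drifted by a definite amount, is the technique of \cite{CM24a,CC26}. A reserve of mass that halves at each branching, and a depth-dependent distortion of lengths that pays for deletions, both appear in \cite{BCR22}. Specifying a distribution on a tree by a splitting rule at each node is common; see for instance \cite{CL19}. Our potential is a nonlinear effective resistance, and a quadratic potential of a related kind is used for collective tree exploration in \cite{CM24b}.

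\subsection{Preliminaries}

We write $y^+=\max\{y,0\}$, and $\dist(y,I)$ for the distance from a real number $y$ to an interval $I$.

\paragraph{Trees.} Our trees have a top node $r$, and every node has zero or two children. Each node $v$ has an edge of length $\ell_v\ge0$ above it. The edge above $r$ leads to a fixed point called the \emph{origin}. The depth of $r$ is $0$, and all depths are at most $w$. The \emph{level} of a node is $w$ minus its depth, so internal nodes have level at least $1$. We let $\OPT$ denote the distance from the origin to the nearest leaf.

\paragraph{The evolving tree game.} We use the binary version of the game of \cite{BCR22}, played by $m$ agents. Initially $r$ is the only node, $\ell_r=0$, and all agents are at $r$. In each round, an adversary performs one of three operations, keeping the depth at most $w$.
\begin{itemize}[itemsep=0pt]
\item \emph{Growth.} The length $\ell_z$ of a leaf $z$ increases.
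\item \emph{Fork.} A leaf $z$ receives two children with edges of length $0$.
\item \emph{Deletion.} A leaf $a$ with parent $z$ and sibling $b$ is removed, and $b$ is merged into $z$. That is, $\ell_z$ increases by $\ell_b$, and the children of $b$, if any, become the children of $z$. The level of every proper descendant of $b$ goes up by one.
\end{itemize}
In all three cases we call $z$ the \emph{site} of the operation. Each agent must then move to a leaf of the new tree. Viewed as metric spaces, one of the old and new trees contains the other, and the agent pays the distance between its two positions in the larger one.

\paragraph{Allocations.} An \emph{allocation} records the number $n_v$ of agents in the subtree of each node $v$. Thus $n_r=m$, and $n_v=n_a+n_b$ if $v$ has children $a$ and $b$. A node is \emph{occupied} if $n_v\ge1$. Dividing an allocation by $m$ gives what \cite{CM24a} calls a barely fractional configuration.

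\paragraph{Running time.} In statements about running time, lengths are integers written in binary. The running time of a barely random algorithm is the time needed to simulate the one agent that was picked.

\subsection{Why earlier rounding schemes are not enough}

A natural plan is to run a fractional algorithm and let $m$ agents follow it with hysteresis. The agents then lag behind by a small additive error. In \cite{CM24a}, this error is absorbed by a reserve of mass spread uniformly over the $n$ points of the space. The trees that arise from layered graphs have at most $w$ leaves at a time, but leaves keep appearing and disappearing. A reserve spread uniformly over them would have to move, and the fractional cost does not pay for that. This obstacle cannot be avoided: by Theorem~\ref{thm:main}, polynomially many agents cannot achieve a polynomial ratio.

A reserve that halves at each branching is not disturbed by forks. To leave one unit at each leaf, it must have total size $2^w$. If it is paid for at the rate $O(w^2)$ of the fractional algorithm, one can only hope for the ratio $O(w^22^w/m+w^2)$, which for $m=1$ is worse than Burley's bound. We need to pay for the reserve at a constant rate. Near the top of the tree, we therefore give each agent a weight of order $w^2$, so that a reserve of weight $2^w$ amounts to only $2^w/w^2$ agents. Near the bottom, where little of the reserve is left, we use a less sensitive splitting rule, which lets the weight of an agent decrease to a constant.

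\subsection{Statement of the results and outline}

\begin{theorem}\label{thm:main}
For all integers $w,m\ge1$, the optimal competitive ratio of $m$-barely random algorithms for layered graph traversal of width $w$ is
\[
\Theta\!\left(\frac{2^w}{m}+w^2\right),
\]
with universal implied constants. The same holds for $m$-advised algorithms. The upper bound is attained by an algorithm that runs in time polynomial in $w$, $\log m$ and the encoding size of the revealed graph.
\end{theorem}

Taking $m=2^b$ gives the number of bits at which the fully randomized ratio is reached.

\begin{corollary}\label{cor:bits}
With $b$ random bits, or $b$ bits of advice, the optimal ratio is $\Theta(2^{w-b}+w^2)$. It is $O(w^2)$ if and only if $b\ge w-2\log_2w-O(1)$.
\end{corollary}

The upper bound carries over to two other problems. In \emph{set chasing}, each request is a set of at most $w$ points of a metric space, and a server must move to one of them. In \emph{dynamic combination} \cite{ACE23}, we are given $w$ deterministic online algorithms for a metrical task system. The benchmark is the best solution that, at every step, is in the current state of one of them.

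\begin{corollary}\label{cor:applications}
In every metric space, set chasing and dynamic combination have $O(2^{w-b}+w^2)$-competitive algorithms that use $b$ random bits in total.
\end{corollary}

Theorem~\ref{thm:main} follows from three propositions. The first is the main technical step.

\begin{restatable}[Teams on evolving trees]{proposition}{propteam}\label{prop:team}
For all $w,m\ge1$, there is a deterministic strategy for $m$ agents in the evolving tree game of depth $w$ whose total cost is at all times $O(2^w+mw^2)\cdot\OPT$. The position of any one agent can be maintained in time per operation polynomial in $w$, $\log m$ and the encoding size of the tree.
\end{restatable}

The second is the known reduction from graphs to evolving trees \cite{FFK98,BCR22}. We include a proof to show that it uses no randomness.

\begin{restatable}[From trees to graphs]{proposition}{propreduction}\label{prop:reduction}
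A strategy for $m$ agents in the evolving tree game of depth $w$ with total cost at most $m\rho\cdot\OPT$ yields a $\rho$-competitive $m$-barely random algorithm for layered graphs of width $w$. The reduction performs $O(w)$ operations per layer, on a tree with at most $w$ leaves, and takes polynomial time.
\end{restatable}

The third is the lower bound. It also applies to barely random algorithms, because an average is at least a minimum.

\begin{restatable}[Lower bound]{proposition}{proplower}\label{prop:lower}
Every $m$-advised algorithm for layered graphs of width $w$ has competitive ratio $\Omega(2^w/m+w^2)$.
\end{restatable}

Section~\ref{sec:team} proves Proposition~\ref{prop:team}, except for the running time, which is treated in Appendix~\ref{app:time}. Section~\ref{sec:reduction} proves Proposition~\ref{prop:reduction} and Corollary~\ref{cor:applications}. Section~\ref{sec:lower} proves Proposition~\ref{prop:lower}. We have not tried to optimize constants.

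\section{Barely fractional traversal of evolving trees}\label{sec:team}

\propteam*

\paragraph{Warm-up: a soft shortest path.} This paragraph is motivation only and is not used in the proof. The distance to the nearest leaf is computed by adding lengths along edges and taking minima at branchings. Replace $\min\{A,B\}$ by $(A^{-p}+B^{-p})^{-1/p}$ with $p=w$, and split a unit of mass at each branching in proportion to $A^{-p}$ and $B^{-p}$. The resulting value $H$ at the top never exceeds $\OPT$. When a leaf of mass $x$ grows at unit speed, $H$ grows at speed $x^{1+1/p}$, which is at least $x/2$ as long as $x\ge2^{-w}$. Meanwhile, adjusting the split costs $O(px)$ at each of at most $w$ ancestors. So $O(w^2)\cdot H$ pays for all movement, provided that we can ignore subtrees of tiny mass. A team of agents can ignore such subtrees by leaving them empty.

\paragraph{Plan of the proof.} We may assume that $m\le2^w$. A larger team is split into $\lceil m/2^w\rceil$ teams of at most $2^w$ agents, whose costs add up to $O(mw^2)\cdot\OPT$. The proof has five steps.
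\begin{enumerate}[itemsep=0pt]
\item We give each node a value and a share, which depend only on the current tree.
\item We define balanced allocations, and show that they place agents only in subtrees that have enough influence on the top value.
\item We restore balance after each operation by one top-down pass with hysteresis.
\item We move the agents to realize the new allocation.
\item We charge their cost to the increase of the top value.
\end{enumerate}

\paragraph{Step 1: values and shares.} For $0\le j\le w$, let
\[
\eps_j=\frac1{4w}+\frac1{(j+2)^2}\qquad\text{and}\qquad p_j=\frac1{\eps_j}.
\]
These parameters satisfy
\begin{equation}\label{eq:parameters}
2\le p_0\le\dots\le p_w,\qquad p_j\le\min\{4w,(j+2)^2\},\qquad \sum_{j=1}^w\eps_j\le1.
\end{equation}
The \emph{value} of a node $v$ is $H_v=\ell_v+G_v$, where $G_v$ is defined from the leaves up. For a leaf, $G_v=0$. For an internal node $v$ of level $j$ with children $a$ and $b$, set
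\[
G_v=(1-\eps_j)\bigl(H_a^{-p_j}+H_b^{-p_j}\bigr)^{-1/p_j},\qquad
s_a=\frac{H_b^{p_j}}{H_a^{p_j}+H_b^{p_j}},\qquad
\phi_a=(1-\eps_j)s_a^{\eps_j},
\]
and define $s_b$ and $\phi_b$ symmetrically. By convention, $G_v=0$ if $H_aH_b=0$, and $s_a=s_b=1/2$ if $H_a=H_b=0$. We call $s_a$ the \emph{share} of $a$. Note that $s_a+s_b=1$ and $0\le\phi_a\le1$.

\begin{lemma}\label{lem:values}
Let $v$ be an internal node of level $j$ with children $a$ and $b$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $G_v=\phi_aH_a\le(1-\eps_j)H_a$. Consequently, $H_r\le\OPT$.
\item Raising the level of every node in the subtree of $b$ by one does not decrease $H_b$.
\item If $H_a$ increases to $H'_a$ while $H_b$ and $j$ stay fixed, the new quantities satisfy
\[
G'_v-G_v\ge s'_a\phi'_a\,(H'_a-H_a)\qquad\text{and}\qquad G'_v\,|s'_a-s_a|\le p_j\,(G'_v-G_v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (a) follows from the definitions, also when a value is zero. It gives $H_v\le\ell_v+\min\{H_a,H_b\}$, and hence $H_r\le\OPT$ by induction.

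For (b), the expression $(A^{-p}+B^{-p})^{-1/p}$ is the reciprocal of the $p$-norm of $(1/A,1/B)$, so it is nondecreasing in $A$, $B$ and $p$. Both $p_j$ and $1-\eps_j$ are nondecreasing in $j$. The claim follows by induction from the leaves.

For (c), suppose first that $G'_v=0$. Then $G_v=0$ and $\phi'_aH'_a=0$, so all four sides are zero. Otherwise $H_b>0$, and the derivative of $G_v$ with respect to $H_a$ is $(1-\eps_j)s_a^{1+\eps_j}=s_a\phi_a$. This derivative decreases as $H_a$ grows, which gives the first inequality. By (a) applied to $b$, we have $s_b/s'_b=(G_v/G'_v)^{p_j}$. Bernoulli's inequality then gives
\[
|s'_a-s_a|=s'_b-s_b=s'_b\bigl(1-(G_v/G'_v)^{p_j}\bigr)\le p_j\,(1-G_v/G'_v).\qedhere
\]
\end{proof}

\paragraph{Step 2: balanced allocations.} Define the \emph{reserves} $K_j$ by
\begin{equation}\label{eq:reserve}
K_0=0,\qquad K_j=2+2\,(p_{j-1}/p_j)^2K_{j-1}\quad(1\le j\le w).
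\end{equation}
A node of level $j$ with $n$ agents pretends to have $N_j(n)=(1+\eps_j)n+K_j$ agents. It divides them according to the shares, and then removes half of the fictitious agents from each child. The \emph{quota} of a child with share $s$ is the result, truncated to $[0,n]$:
\[
\tau_j(n,s)=\min\Bigl\{n,\ \Bigl(sN_j(n)-\frac{\eps_jn+K_j}{2}\Bigr)^{+}\Bigr\}.
\]
Before truncation, the quota equals $n/2+(s-1/2)N_j(n)$. Therefore
\begin{equation}\label{eq:quota}
\tau_j(n,s)+\tau_j(n,1-s)=n\qquad\text{and}\qquad|\tau_j(n,s')-\tau_j(n,s)|\le N_j(n)\,|s'-s|.
\end{equation}
The quota is also nondecreasing in $n$. Indeed, before truncation it is an affine function of $n$. If its slope is nonnegative, the claim is clear. If its slope is negative, then $s<1/2$, so its value at $n=0$ is at most $0$ and the quota is identically zero. Applying this to both $s$ and $1-s$, we get
\begin{equation}\label{eq:monotone}
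\tau_j(n',s)-\tau_j(n,s)\ \text{ lies between $0$ and $n'-n$.}
\end{equation}

An allocation is \emph{balanced} if $|n_a-\tau_j(n_v,s_a)|<1$ for every internal node $v$, of level $j$ say, and every child $a$ of $v$. By \eqref{eq:quota}, the left-hand side is the same for both children.

Let $x_u$ be the product of the shares along the path from $r$ to $u$, with $x_r=1$. Set $M=p_w^2(m+K_w)$ and $\Gamma=e^7$. Unrolling \eqref{eq:reserve} gives $p_w^2K_w=\sum_{j=1}^w2^{w-j+1}p_j^2$. Since $\sum_{j\ge1}(j+2)^42^{-j}=582$, we obtain from \eqref{eq:parameters} that
\begin{equation}\label{eq:M}
M\le16mw^2+1164\cdot2^w.
\end{equation}
As $m\le2^w$, this also gives $eM\le e^{9w}$.

\begin{lemma}\label{lem:balanced}
In a balanced allocation, every occupied node $u$, of level $i$ say, satisfies the following.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $p_i^2(n_u+K_i)\le eM\,x_u$.
\item The product of $\phi_a$ over the nodes $a\ne r$ on the path from $r$ to $u$ is at least $1/\Gamma$.
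\item Every occupied leaf in the subtree of $u$ is within distance $\Gamma G_u$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be an occupied child of a node $v$ of level $j$. Its quota is larger than $n_a-1\ge0$. A positive quota is at most its value before truncation, so
\begin{equation}\label{eq:occupied}
s_aN_j(n_v)\ge n_a-1+\frac{\eps_jn_v+K_j}{2}.
\end{equation}
We draw two conclusions. First, since $N_j(n_v)\le(2/\eps_j)(\eps_jn_v+K_j)$,
\begin{equation}\label{eq:floor}
s_a\ge\frac{\eps_j}{4}\ge\frac1{4(j+2)^2}.
\end{equation}
Second, by \eqref{eq:reserve}, by $p_{j-1}\le p_j$ and by \eqref{eq:occupied},
\begin{equation}\label{eq:load}
p_{j-1}^2(n_a+K_{j-1})\le p_j^2\Bigl(n_a+\frac{K_j}{2}-1\Bigr)\le p_j^2\,s_aN_j(n_v)\le(1+\eps_j)\,s_a\cdot p_j^2(n_v+K_j).
\end{equation}
All ancestors of $u$ are occupied. Chaining \eqref{eq:load} along the path from $r$ to $u$, and using $\prod_{j=1}^w(1+\eps_j)\le e$, proves (a).

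The left-hand side of (a) is at least $1$, so $\ln(1/x_u)\le\ln(eM)\le9w$. For a node $a$ on the path whose parent has level $j$, the bound $\eps_j\le1/2$ and \eqref{eq:floor} give
\[
\ln\frac1{\phi_a}\le2\eps_j+\eps_j\ln\frac1{s_a}\le2\eps_j+\frac1{4w}\ln\frac1{s_a}+\frac{\ln\bigl(4(j+2)^2\bigr)}{(j+2)^2}.
\]
Summed along the path, the three terms contribute at most $2$, $9/4$ and $\int_2^\infty y^{-2}\ln(4y^2)\,dy=1+\ln4$, respectively. The total is less than $7$, which proves (b).

For (c), let $u=u_0,u_1,\dots,u_k$ be the path from $u$ to an occupied leaf. By Lemma~\ref{lem:values}(a), $G_{u_{h-1}}=\phi_{u_h}(\ell_{u_h}+G_{u_h})$ for $1\le h\le k$. Since $G_{u_k}=0$,
\[
G_u=\sum_{h=1}^k\phi_{u_1}\cdots\phi_{u_h}\,\ell_{u_h}\ge\frac1\Gamma\sum_{h=1}^k\ell_{u_h}.
\]
The inequality uses (b) for $u_k$ and the fact that every factor $\phi_a$ is at most $1$.
\end{proof}

\paragraph{Step 3: updating the allocation.} The initial allocation is balanced, as there is no internal node. Now suppose that the allocation is balanced and that the adversary performs an operation with site $z$. Primes will denote quantities after the operation. We call an internal node of the new tree \emph{rebuilt} if it lies in the subtree of $z$, including $z$ itself, and \emph{retained} otherwise. A retained node has the same level and the same children in both trees.

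We compute the new allocation from the top down, starting with $n'_r=m$. Let $v$ be an internal node of level $j$ for which $n'_v$ is known, and let $a$ and $b$ be its left and right children. Let $\tau'=\tau_j(n'_v,s'_a)$, and let $\hat\tau$ be any deterministically computed number with $|\hat\tau-\tau'|\le1/16$. (We allow this error only for the sake of the running time.) If $v$ is retained, let $I_v$ be the closed interval with endpoints $n_a$ and $n_a+n'_v-n_v$. Its integers are the choices of $n'_a$ that require no agent to pass from one child to the other. The update rule is as follows, with ties broken downwards.
\begin{itemize}[itemsep=0pt]
\item If $v$ is retained and $\dist(\hat\tau,I_v)\le3/4$, let $n'_a$ be the integer in $I_v$ nearest to $\hat\tau$.
\item Otherwise, let $n'_a$ be the integer nearest to $\hat\tau$.
\end{itemize}
In both cases, $n'_b=n'_v-n'_a$. For the analysis, define
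\[
\psi_v=\Bigl(|n_a-\tau_j(n_v,s_a)|-\frac9{16}\Bigr)^+
\]
for each internal node $v$, and let $c_v=\dist(n'_a,I_v)$ for each retained node $v$.

\begin{lemma}\label{lem:hysteresis}
The update produces a balanced allocation. Every rebuilt node has $\psi'_v=0$. Every retained node $v$ of level $j$ satisfies
\begin{equation}\label{eq:hysteresis}
\frac{c_v}{10}+\psi'_v\le\psi_v+N_j(n'_v)\,|s'_a-s_a|,
\end{equation}
and if $n'_v=0$, then $c_v=\psi'_v=0$.
\end{lemma}

\begin{proof}
Whenever $n'_a$ is an integer nearest to $\hat\tau$, we have $|n'_a-\tau'|\le9/16$ and hence $\psi'_v=0$. This covers the rebuilt nodes.

Let $v$ be retained and let $\delta=\dist(\tau',I_v)$. By \eqref{eq:monotone}, the point $n_a+\tau_j(n'_v,s_a)-\tau_j(n_v,s_a)$ lies in $I_v$. Comparing $\tau'$ with this point and using \eqref{eq:quota}, we get
\[
\delta\le|n_a-\tau_j(n_v,s_a)|+N_j(n'_v)\,|s'_a-s_a|.
\]
To prove \eqref{eq:hysteresis}, it is therefore enough to show that $c_v/10+\psi'_v\le(\delta-9/16)^+$.

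In the first case of the rule, $c_v=0$ and $\delta\le13/16$. We claim that $|n'_a-\tau'|\le\max\{\delta,9/16\}$, which gives the required inequality. If $\hat\tau\in I_v$, then $n'_a$ is an integer nearest to $\hat\tau$, because $I_v$ has integer endpoints. If $\hat\tau\notin I_v$, then $n'_a$ is the endpoint of $I_v$ nearest to $\hat\tau$. Either $\tau'$ lies beyond this endpoint on the same side as $\hat\tau$, and $|n'_a-\tau'|=\delta$, or the endpoint lies between $\tau'$ and $\hat\tau$, and $|n'_a-\tau'|\le1/16$. This proves the claim.

In the second case, $\psi'_v=0$ and $\delta>11/16$. Hence $c_v\le\delta+9/16\le10(\delta-9/16)$, as required.

In all cases $|n'_a-\tau'|<1$. Since $\tau'\in[0,n'_v]$, the integer $n'_a$ lies in $[0,n'_v]$. So the new counts form an allocation, and it is balanced. Finally, if $n'_v=0$, then $n'_a=\tau'=0$, and $0$ belongs to $I_v=[n_a-n_v,n_a]$.
\end{proof}

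\paragraph{Step 4: moving the agents.} Contract the subtree of $z$ to a single leaf, so that the old and new trees have the same shape. The agents at each leaf $u$ are ranked $1,\dots,n_u$. At $z$, the ranks are obtained by listing the agents of its old leaves from left to right. Agents of rank at most $n'_u$ keep their rank at $u$. If $n'_u<n_u$, the remaining agents form a list of \emph{departures}. If $n'_u>n_u$, the ranks $n_u+1,\dots,n'_u$ form a list of \emph{vacancies}.

Now process the retained nodes from the bottom up. A node $v$ receives one list from each child. If the two lists are of the same kind, or one is empty, it passes their concatenation to its parent. Otherwise it matches departures to vacancies, in order, until one list is exhausted, and passes on the rest. We say that the matched agents \emph{cross} at $v$. By induction, $v$ passes on $n_v-n'_v$ departures or $n'_v-n_v$ vacancies, so nothing is left at $r$. Agents cross at $v$ only if $n'_a-n_a$ and $n'_b-n_b$ have opposite signs, and then their number is the smaller of the two absolute values. In every case, this number equals $\dist(n'_a,I_v)=c_v$. Finally, the ranks $1,\dots,n'_z$ at $z$ are distributed from left to right over the new leaves in the subtree of $z$, according to the new allocation.

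We next bound what each agent pays. For each node $u$ on the path from $r$ to $z$, let $\Delta_u=H'_u-H_u$.

\begin{lemma}\label{lem:moves}
We have $\Delta_u\ge0$ for every $u$ on this path. An agent that crosses at $v$ pays at most $2\Gamma G'_v$. An agent that stays in the subtree of $z$ pays at most $2\Gamma p_j\Delta_z$, where $j$ is the level of $z$. All other agents pay nothing.
\end{lemma}

\begin{proof}
Consider first $\Delta_z$ and the agents that stay in the subtree of $z$. In a growth, $\Delta_z$ is the added length, and each of them pays $\Delta_z$. In a fork, $\Delta_z=0$ and they pay nothing. In a deletion, let $b$ be the sibling of the deleted leaf and let $B=\ell_b+G'_z$. This is the value of $b$ after all levels in its subtree are raised by one. Lemma~\ref{lem:values}(a,b) gives $G_z\le(1-\eps_j)H_b\le(1-\eps_j)B$, so
\[
\Delta_z=B-G_z\ge\eps_jB\ge0.
\]
By Lemma~\ref{lem:balanced}(c), applied to both allocations, an agent that stays pays at most
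\[
\Gamma G_z+\ell_b+\Gamma G'_z\le2\Gamma B\le2\Gamma p_j\Delta_z.
\]

At a proper ancestor $v$ of $z$, the length $\ell_v$ and the value of the child off the path are unchanged. So Lemma~\ref{lem:values}(c) gives, inductively, $\Delta_v=G'_v-G_v\ge0$. At all other retained nodes, $G'_v=G_v$. An agent that crosses at $v$ starts at an occupied leaf below $v$ in the old tree and ends at an occupied leaf below $v$ in the new tree. By Lemma~\ref{lem:balanced}(c), it pays at most $\Gamma G_v+\Gamma G'_v\le2\Gamma G'_v$. The remaining agents do not move.
\end{proof}

\paragraph{Step 5: the amortized cost.} Consider the potential
\[
\Psi=\sum_{v\text{ internal}}G_v\psi_v\ \ge0,
\]
which is initially zero. We claim that the total cost $C$ of the agents in one round satisfies
\begin{equation}\label{eq:amortized}
C+20\Gamma(\Psi'-\Psi)\le60e\,\Gamma^2M\Delta_r.
\end{equation}

Let $P$ be the set of nodes on the path from $r$ to $z$ that are occupied in the new allocation. For $u\in P$ of level $j$, let $Q_u=p_j(n'_u+K_j)\Delta_u$. Chaining the first inequality of Lemma~\ref{lem:values}(c) from $u$ up to $r$, and applying Lemma~\ref{lem:balanced}(b) to the new allocation, we get $\Delta_r\ge x'_u\Delta_u/\Gamma$. Together with Lemma~\ref{lem:balanced}(a), this gives
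\begin{equation}\label{eq:charge}
Q_u\le\eps_j\,eM\,x'_u\Delta_u\le\eps_j\,e\Gamma M\Delta_r.
\end{equation}

We now split the left-hand side of \eqref{eq:amortized} among the nodes. The subtree of $z$ contributes zero to $\Psi'$ and a nonnegative amount to $\Psi$. At most $n'_z$ agents stay in it. By Lemma~\ref{lem:moves}, they pay at most $2\Gamma Q_z$ in total if $z\in P$, and there are no such agents otherwise.

A retained node $v$, of level $j$, contributes the cost of the agents that cross at $v$ and the change of its term in the potential. By Lemma~\ref{lem:moves}, this contribution is at most $20\Gamma E_v$, where
\[
E_v=G'_v\Bigl(\frac{c_v}{10}+\psi'_v\Bigr)-G_v\psi_v.
\]
If $v$ is not an ancestor of $z$, then $G_v$ and the shares of its children are unchanged, so $E_v\le0$ by \eqref{eq:hysteresis}. If $n'_v=0$, then $E_v\le0$ by the last claim of Lemma~\ref{lem:hysteresis}. In the remaining case, $v\in P$. Using \eqref{eq:hysteresis}, the bound $\psi_v\le1$ and the second inequality of Lemma~\ref{lem:values}(c), we get
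\[
E_v\le(G'_v-G_v)\psi_v+N_j(n'_v)\,G'_v\,|s'_a-s_a|\le\bigl(1+p_jN_j(n'_v)\bigr)\Delta_v\le2Q_v.
\]
The last step holds because $N_j(n'_v)\le\frac32(n'_v+K_j)$ and $p_j(n'_v+K_j)\ge2$.

Altogether, the left-hand side of \eqref{eq:amortized} is at most $40\Gamma\sum_{u\in P}Q_u$. The nodes of $P$ have distinct levels, and $\sum_{j=0}^w\eps_j\le3/2$. So \eqref{eq:charge} implies \eqref{eq:amortized}.

Sum \eqref{eq:amortized} over all rounds. Since $H_r$ starts at zero, the total cost is at most $60e\,\Gamma^2MH_r$. By Lemma~\ref{lem:values}(a) and \eqref{eq:M}, this is $O(2^w+mw^2)\cdot\OPT$. Together with Appendix~\ref{app:time}, this proves Proposition~\ref{prop:team}.\qed

\section{Barely random traversal of layered graphs}\label{sec:reduction}

\propreduction*

\begin{proof}
Let $R_t$ be the subgraph induced by $L_0\cup\dots\cup L_t$. For $v\in L_t$, let $d_t(v)$ be its distance from the source in $R_t$. Call $v$ \emph{reachable} if this distance is finite. Every layer has a reachable vertex, namely its first vertex on any path from the source to the target.

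For a reachable $v\in L_t$ with $t\ge1$, take a shortest path from the source to $v$ in $R_t$. Let $u\in L_{t-1}$ be the vertex just before this path first enters $L_t$. The part of the path up to $u$ lies in $R_{t-1}$, so by optimality it has length $d_{t-1}(u)$. The rest is a path from $u$ to $v$ in $R_t$ of length $d_t(v)-d_{t-1}(u)$. Make $u$ the parent of $v$, with an edge of that length. This builds, online, a tree $S$ in which $v$ is at distance $d_t(v)$ from the source. The distance in $S$ between two vertices of the first $t+1$ layers is at least their distance in $R_t$.

We maintain an evolving tree that represents the union of the paths in $S$ from the source to the reachable vertices of the current layer. Its leaves correspond to these vertices. When $L_t$ is revealed, we do the following.
\begin{enumerate}[itemsep=0pt]
\item Delete each leaf whose vertex has no child in $S$. At least one leaf remains.
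\item Turn each leaf whose vertex has $k$ children into $k$ leaves, using $k-1$ forks.
\item Grow each leaf by the length of the corresponding edge of $S$.
\end{enumerate}
This takes $O(w)$ operations. There are never more than $w$ leaves, so the depth stays below $w$.

Suppose that these operations take an agent from the leaf of $v_{t-1}\in L_{t-1}$ to the leaf of $v_t\in L_t$. As a metric space, the evolving tree is always a subtree of $S$. So the agent pays at least the distance between $v_{t-1}$ and $v_t$ in $S$, and hence at least their distance in $R_t$. The searcher picks one of the $m$ agents uniformly at random at the start, and walks from $v_{t-1}$ to $v_t$ along a shortest path in $R_t$. Its expected cost up to $v_t$ is at most
\begin{equation}\label{eq:prefix}
\rho\cdot\min_{v\in L_t}d_t(v).
\end{equation}
For $t=T$, this is $\rho$ times the distance from the source to the target.
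\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
We use the reductions of \cite{FFK98,ACE23}. In a metrical task system, an algorithm that moves from state $y$ to state $y'$ at time $t$ pays $d(y,y')+f_t(y')$, where $d$ is a metric and $f_t\ge0$ is the current task. Let $L_0$ consist of the initial state, and let $L_t$ consist of copies of the states of the $w$ given algorithms at time $t$. Join $y\in L_{t-1}$ to $y'\in L_t$ by an edge of length $d(y,y')+f_t(y')$ whenever this is finite. The minimum in \eqref{eq:prefix} is then at most the benchmark. Any walk in $R_t$ from $v_{t-1}$ to $v_t$ has length at least $d(v_{t-1},v_t)+f_t(v_t)$, by the triangle inequality and because its last edge enters $v_t$ from $L_{t-1}$. Serving the task at time $t$ in state $v_t$ therefore gives the claimed ratio. For set chasing, let $L_t$ be the $t$-th request and take $f_t=0$.
\end{proof}

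\section{Matching lower bounds}\label{sec:lower}

\proplower*

We use two published results about graphs of width $w$.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item No deterministic algorithm has competitive ratio less than $2^{w-2}$ \cite{FFK98}.
\item There is a universal constant $\gamma>0$ such that, for every $w$, some finitely supported distribution over instances has the following property. The expected distance $\mu$ from the source to the target is positive, and every deterministic algorithm has expected cost at least $\gamma w^2\mu$ \cite[Section~3]{BCR23}.
\end{enumerate}
For barely random algorithms, the lower bound is immediate. If the average of $m$ deterministic algorithms is $\rho$-competitive, then each of them is $m\rho$-competitive. So $\rho\ge2^{w-2}/m$ by (A), and $\rho\ge\gamma w^2$ by (B). For advice we use two standard arguments: combining algorithms by doubling \cite{ABM93}, and repeating a hard distribution \cite{Mik16}.

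\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $A_1,\dots,A_m$ form a $\rho$-competitive advised algorithm.

We first combine them into one deterministic algorithm. Let $C_i(t)$ be the cost of $A_i$ until it first reaches $L_t$. This is known as soon as $L_t$ is revealed. Let $\beta(t)$ be $\min_iC_i(t)$ rounded up to a number $2^k$ with $k\in\mathbb Z$, or $0$ if the minimum is $0$. The searcher follows one algorithm $A_i$ at a time. At the start, and whenever $\beta(t)$ changes or $C_i(t)>\beta(t)$, it returns to the source and then follows, from the beginning, an algorithm minimizing $C_i(t)$. For each value $\beta$, each algorithm is followed at most once, at a cost of at most $2\beta$ including the return. The total cost is thus at most $4m\beta(T)\le8m\min_iC_i(T)$. By (A), $8m\rho\ge2^{w-2}$.

Next, draw $q$ independent instances from the distribution in (B), and identify the target of each with the source of the next. The result has width at most $w$, and its expected optimum is $q\mu$. Fix an algorithm $A_i$. Between its first visits to two consecutive layers, replace its walk by a shortest path in the graph revealed at that time. This does not increase its cost. Let $X_h$ be the resulting cost in the $h$-th instance. Since the support of the distribution is finite, $X_h$ is bounded by a constant $D$ independent of $q$ and $i$.

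Consecutive instances share only one vertex, so these shortest paths stay within one instance. Conditioned on the first $h-1$ instances, $X_h$ is therefore the cost of a deterministic algorithm on the $h$-th instance, and its conditional expectation is at least $\gamma w^2\mu$. Let $Y_h$ be $X_h$ minus this conditional expectation. The $Y_h$ are martingale differences bounded by $D$ in absolute value, so $\mathbb E\bigl|\sum_hY_h\bigr|\le D\sqrt q$. Adding up these deviations over the $m$ algorithms, we obtain
\[
\rho\,q\mu\ \ge\ \mathbb E\Bigl[\min_i\ \mathrm{cost}(A_i)\Bigr]\ \ge\ \gamma w^2q\mu-mD\sqrt q.
\]
Letting $q\to\infty$ gives $\rho\ge\gamma w^2$.
\end{proof}

\begin{remark}[Non-uniform seeds]
Corollary~\ref{cor:bits} remains true if randomness is measured by entropy. A discrete seed of Shannon entropy at most $b$ takes some value with probability at least $2^{-b}$. Fixing the seed of a $\rho$-competitive algorithm to this value gives a deterministic $2^b\rho$-competitive algorithm, so $\rho\ge2^{w-b-2}$ by (A). The bound $\rho\ge\gamma w^2$ holds for any seed by (B).
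\end{remark}

\appendix

\section{Simulating one agent in polynomial time}\label{app:time}

The team may be exponentially large, so we cannot afford to store every agent. We store the tree, the allocation, and the leaf and rank of the chosen agent. If $m>2^w$, we simulate only the team that contains this agent.

\paragraph{Computing the allocation.} Step~3 needs each quota to within $1/16$. By \eqref{eq:reserve}, $K_j\le2^{j+1}$, so $N_j(n)\le2m+2^{w+1}$. By \eqref{eq:quota}, it suffices to compute each share to within $1/(16(2m+2^{w+1}))$. The parameters $\eps_j$, $p_j$ and $K_j$ are rationals of size polynomial in $w$, so the rest of Step~3 can be done exactly.

We recompute all values from the edge lengths after each operation, so errors do not accumulate over time. A value $H_v$ is zero exactly when $\ell_v=0$ and some leaf in the subtree of $v$ is at distance zero from $v$. This can be tested exactly. The map from $(\ell_v,H_a,H_b)$ to $H_v$ is nondecreasing and homogeneous of degree one. Hence, if each evaluation of this map is accurate to a factor $e^{\pm\eta}$, all values are accurate to a factor $e^{\pm(w+1)\eta}$. For positive values, the share $s_a=1/(1+(H_a/H_b)^{p_j})$ is a $w$-Lipschitz function of $\ln(H_a/H_b)$, because $p_j\le4w$. Its error is therefore $O(w^2\eta)$, and it is enough to take $\log(1/\eta)=O(w+\log m)$. Sums, logarithms and exponentials can be evaluated to this precision in polynomial time. We use the same deterministic procedure for every agent, so all agents compute the same allocation.

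\paragraph{Following the agent.} The lists of Step~4 are never written down. Their lengths are $|n'_v-n_v|$, and concatenating two lists or removing a prefix only shifts indices. If the agent departs, we follow its index up the tree until it is matched. We then follow the index of the matched vacancy down to a leaf of the contracted tree. Converting between a rank at $z$ and a rank at one of the leaves below it requires only prefix sums of the allocation. In total, this takes a number of additions and comparisons of $O(\log(m+1))$-bit integers that is linear in the number of nodes.

\end{document}
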